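\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}

\title{Shadowing and Topological Conjugacy in Linear Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
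The invertible operators on $\C^n$ with the shadowing property are the
hyperbolic ones, and their topological classification is classical. We take up
the same problem on separable complex Banach spaces. We prove a dynamical
Anderson--Kadec theorem: every transitive invertible operator with the shadowing
property and an infinite-dimensional space of fixed vectors is topologically
conjugate to the full shift on $(\ell_2)^{\Z}$. We then classify all invertible
operators with the shadowing property up to local conjugacy. For the
nonhyperbolic ones, the dimension $d$ of the space of fixed vectors is a complete
invariant, and the model is the $d$-fold sum of the weighted shift of Bernardes,
Cirilo, Darji, Messaoudi and Pujals. We also obtain the global classification for
$d=\infty$, and for every $d$ after taking the product with the full shift.
\footnote{2020 {\em Mathematics Subject Classification:} Primary 47A16, 37C15.
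Secondary 37B65, 57N20.

{\em Keywords:} Shadowing, topological conjugacy, full shift, generalized
hyperbolic, Anderson--Kadec theorem, weighted shifts.}
\end{abstract}


\section{Introduction}

Linear dynamics has produced a large stock of chaotic operators
\cite{BayMat,GroPer}, but little is known about which of them are really
different as dynamical systems. In finite dimension, the topological
classification of linear maps is a classical subject \cite{KuiRob,Rob}, whose
first theorem says that a hyperbolic automorphism of $\C^n$ is determined by its
stable and unstable dimensions. In infinite dimension, the classification of the
phase spaces is already a deep result: by the theorem of Anderson and Kadec
\cite{And,Kad}, all separable infinite-dimensional Fr\'echet spaces are
homeomorphic.

\smallskip
The shadowing property singles out a natural class in which to look for a
dynamical counterpart. Bernardes, Cirilo, Darji, Messaoudi and Pujals
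\cite{BCDMP} discovered that this class contains a chaotic weighted shift. Their
example led to the generalized hyperbolic operators \cite{CGP}, for which a
Grobman--Hartman theorem holds \cite{BerMes}. Shadowing is now known to be
equivalent to generalized hyperbolicity on separable Hilbert spaces \cite{Pit2},
strictly weaker on Banach spaces \cite{MTST,Pit2}, and equivalent to topological
stability \cite{DraPit}. These stability results compare an operator with its own
small bounded perturbations. Conjugacies between different operators have been
studied for particular families, such as unilateral shifts with constant weights
\cite{HLC}, but we know of no general classification.

\smallskip
The purpose of this paper is to determine the dynamics of operators with the
shadowing property up to a continuous change of coordinates. It turns out that,
locally, the example of \cite{BCDMP} and its direct sums are the only
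nonhyperbolic ones. No assumption is made on the geometry of the separable Banach
space, and generalized hyperbolicity is not assumed.

\smallskip
The results are arranged as follows.

\smallskip
In Section 2, we attach three invariants to an operator $T$ with the shadowing
property: the index $d(T)=\dim\ker(I-T)$, a stable dimension and an unstable
dimension. We show that $T$ is conjugate to the product of a transitive operator
and a hyperbolic one (Proposition~\ref{Split}).

\smallskip
In Section 3, we prove that the transitive part is a direct factor of the full
shift on $(\ell_2)^\Z$. More precisely, its product with the full shift is again
the full shift (Theorem~\ref{ThmA}).

\smallskip
In Section 4, we prove our main global result: an operator with the shadowing
property is conjugate to a nontrivial full shift if and only if it is transitive
and has infinite index (Theorem~\ref{ThmB}). All these operators, on all
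separable Banach spaces, are therefore a single dynamical system. They include
the hyperbolic automorphic composition operators on the Hardy space. We also
find that a conjugacy between Hilbert space operators need not preserve shadowing
(Example~\ref{NoShadow}).

\smallskip
In Section 5, we show that the three invariants are complete for global
conjugacy when the index is $0$ or $\infty$ (Theorem~\ref{ThmC}), and we give the
complete local classification for every value of the index
(Theorem~\ref{ThmD}).

\smallskip
In the final Section 6, we discuss the case that we do not settle, namely global
conjugacy in finite nonzero index. We show that conjugacies that are odd, or have
a uniformly continuous inverse, preserve a real parameter there
(Theorem~\ref{ThmE}).


\section{Shadowing and homoclinic vectors}

Unless otherwise stated, Banach spaces are complex and separable, and $T$ is an
invertible operator on such a space $X$. Dimensions take values in
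$\N_0\cup\{\infty\}$, and $\T$ is the unit circle.

A {\em system} is a metrizable space together with a homeomorphism of it. Two
systems are {\em conjugate}, written $\cong$, if a homeomorphism intertwines
them. Two operators $T,T'$ are {\em locally conjugate} if there is a
homeomorphism $h$ between open neighborhoods of the origins such that $h(0)=0$
and $hT=T'h$ near $0$. Translation by a fixed vector commutes with the operator,
so a conjugacy between operators may always be assumed to fix the origin.

We use the following results, for which \cite{BesPel} is a general reference.

\begin{enumerate}
\item[(F1)] Every separable infinite-dimensional Fr\'echet space is homeomorphic
to $\ell_2$ \cite{And,Kad}. So is the unit sphere of every separable
infinite-dimensional Banach space.
\item[(F2)] If $C$ is a nonempty closed convex subset of a separable Fr\'echet
space, then $C\times\ell_2$ is homeomorphic to $\ell_2$. This is a case of
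Toru\'nczyk's factor theorem \cite{Tor}.
\item[(F3)] If $q:Y\to Z$ is a bounded linear surjection of Banach spaces and $Z$
has the quotient norm, then $q$ has a continuous right inverse $g$ with
$\|g(z)\|\le2\|z\|$. This is the Bartle--Graves theorem; see \cite{Mic}.
\end{enumerate}

The operator $T$ has the {\em shadowing property} if for each $\eps>0$ there is
$\delta>0$ such that, whenever $\sup_{n\in\Z}\|x_{n+1}-Tx_n\|\le\delta$, some
$x\in X$ satisfies $\sup_{n\in\Z}\|x_n-T^nx\|\le\eps$. By
\cite[Section~5]{BCDMP}, this holds exactly when the operator
$$
(Dy)_n=y_{n+1}-Ty_n
$$
maps $\ell_\infty(\Z,X)$ onto itself. For $0<\theta<1$, put
$$
\|x\|_s=\sum_{n\ge0}\theta^{-n}\|T^nx\|,\qquad
\|x\|_u=\sum_{n\ge0}\theta^{-n}\|T^{-n}x\|,
$$
and let $E^s$ and $E^u$ be the spaces on which these norms are finite. They are
separable Banach spaces, being isometric to closed subspaces of $\ell_1(X)$. The
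operator $T$ acts invertibly on both, and
\begin{equation}\label{contr}
\|Tx\|_s\le\theta\|x\|_s,\qquad \|T^{-1}x\|_u\le\theta\|x\|_u .
\end{equation}
The space $E=E^s\cap E^u$ of {\em homoclinic vectors} has the norm
$\|\cdot\|_s+\|\cdot\|_u$.

The next two lemmas collect linear facts that are close to known ones; compare
\cite{CGP,DraPit,Pit1}.

\begin{lemma}\label{Sum}
$T$ has the shadowing property if and only if $X=E^s+E^u$ for some $\theta$.
\end{lemma}

\begin{proof}
Suppose that $D$ is onto. Surjectivity is an open condition, so
$(D_\rho y)_n=\rho^{|n+1|-|n|}y_{n+1}-Ty_n$ is onto for some $\rho<1$ close to
$1$. The sequence $w_n=\rho^{|n|}y_n$ satisfies
$w_{n+1}-Tw_n=\rho^{|n|}(D_\rho y)_n$. Hence, for every $x\in X$ there is a
sequence $w_n=O(\rho^{|n|})$ with $w_0-Tw_{-1}=x$ and $w_{n+1}=Tw_n$ for
$n\ne-1$. If $\rho<\theta<1$, then $w_0\in E^s$ and $Tw_{-1}\in E^u$.

Conversely, let $X=E^s+E^u$. By the open mapping theorem, a bounded sequence in
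$X$ can be written $z_n=a_n+b_n$ with $(a_n)$ bounded in $E^s$ and $(b_n)$
bounded in $E^u$. By (\ref{contr}),
$y_n=\sum_{k\ge0}T^ka_{n-k-1}-\sum_{k\ge1}T^{-k}b_{n+k-1}$ is a bounded solution
of $Dy=z$.
\end{proof}

Whenever $T$ has the shadowing property, we fix such a $\theta$.

\begin{definition}
Let $X^s$ and $X^u$ be the closures of $\{x:T^nx\to0\}$ and
$\{x:T^{-n}x\to0\}$, where $n\to+\infty$, and let $X^0=X^s\cap X^u$. We put
$$
d(T)=\dim\ker(I-T),\qquad n_s(T)=\dim X/X^u,\qquad n_u(T)=\dim X/X^s,
$$
and call $d(T)$ the {\em index} of $T$.
\end{definition}

\begin{lemma}\label{Linear}
Suppose that $T$ has the shadowing property.
\begin{enumerate}
\item[\rm(a)] For $\lambda\in\T$, the operator $T-\lambda I$ is onto, its kernel
has dimension $d(T)$, and
$u\mapsto\hat u(\lambda)=\sum_{n\in\Z}\lambda^{-n}T^nu$ maps $E$ onto this
kernel. In particular, $T$ is hyperbolic if and only if $d(T)=0$, and then
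$E=\{0\}$.
\item[\rm(b)] $X^0=\ov E$, $X^s=E^s+X^0$ and $X^u=E^u+X^0$.
\item[\rm(c)] $T_0=T|_{X^0}$ is transitive, has the shadowing property, and has
index $d(T)$.
\item[\rm(d)] $T$ is transitive if and only if $E$ is dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{contr}), $T-\lambda I$ is invertible on $E^s$ and on $E^u$, so it is
onto $X$. The dimension of its kernel does not depend on $\lambda$, by the
stability of the semi-Fredholm index. Clearly
$T\hat u(\lambda)=\lambda\hat u(\lambda)$. Let $Tx=\lambda x$ and write $x=a+b$
with $a\in E^s$, $b\in E^u$. Then $u=a-\lambda^{-1}Ta=\lambda^{-1}Tb-b$ lies in
$E$. The terms of $\hat u(\lambda)$ with $n\ge0$ add up to $a$ and the others add
up to $b$, so $\hat u(\lambda)=x$. Finally, $u$ is the mean value of $\hat u$ on
$\T$, so $d(T)=0$ forces $E=\{0\}$.

(b) If $T^nx\to0$, write $T^nx=a_n+b_n$ with $a_n\in E^s$ and $(b_n)$ bounded in
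$E^u$. Then $T^{-n}a_n\to x$. Thus $X^s=\ov{E^s}$, and likewise $X^u=\ov{E^u}$.
Given $x\in X^0$, take $a_k\in E^s$ and $b_k\in E^u$ converging to $x$ in $X$. By
the open mapping theorem, $a_k-b_k=a_k'-b_k'$ with $a'_k\to0$ in $E^s$ and
$b'_k\to0$ in $E^u$. The vectors $a_k-a'_k=b_k-b'_k$ lie in $E$ and converge to
$x$. Hence $X^0=\ov E$. If $x=a+b\in X^s$, with $a\in E^s$ and $b\in E^u$, then
$b\in X^s\cap E^u\subset X^0$. This gives $X^s=E^s+X^0$, and the last equality is
symmetric.

(c) If $x=a+b\in X^0$, the last argument shows that $a,b\in X^0$. So $T_0$ has
the shadowing property by Lemma~\ref{Sum}. By (a), $X^0$ contains all fixed
vectors. For $x,y\in E$ we have $x+T^{-n}y\to x$ and $T^n(x+T^{-n}y)\to y$, which
gives transitivity.

(d) Put $Y^s=X^s/X^0$ and $Y^u=X^u/X^0$. Then $X/X^0=Y^s\oplus Y^u$. By (b),
these spaces are quotients of $E^s$ and $E^u$. In the corresponding quotient
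norms, the induced invertible operators $T_s$ and $T_u$ satisfy
$\|T_s\|\le\theta$ and $\|T_u^{-1}\|\le\theta$. If $T$ is transitive, then so are
$T_s$ and $T_u$, whence $Y^s=Y^u=\{0\}$. The converse follows from (c).
\end{proof}

We keep the notation of the last proof. Note that $\dim Y^s=n_s(T)$ and
$\dim Y^u=n_u(T)$.

\begin{proposition}\label{Split}
If $T$ has the shadowing property, then $T\cong T_0\oplus T_s\oplus T_u$.
Moreover, $d(T)$, $n_s(T)$ and $n_u(T)$ are invariant under conjugacy.
\end{proposition}

\begin{proof}
We construct a continuous right inverse $G:Y^s\to E^s$ of the quotient map such
that $GT_s=TG$. We may assume $Y^s\neq\{0\}$. Let $g:Y^s\to E^s$ be given by
(F3). Let $\psi$ be continuous and nondecreasing, equal to $0$ on $[0,1]$ and to
$1$ on $[2,\infty)$, and put $\chi(y)=\psi(\|y\|)-\psi(\|T_sy\|)\ge0$. Then
$\chi(y)=0$ unless $1<\|y\|<2\|T_s^{-1}\|$. On $Y^s\setminus\{0\}$ the sum
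$\sum_{n\in\Z}\chi(T_s^{-n}y)$ is locally finite and equal to $1$. Define
$$
G(y)=\sum_{n\in\Z}\chi(T_s^{-n}y)\,T^ng(T_s^{-n}y).
$$
Only continuity at $0$ needs comment. Given $m\in\N$, if $y$ is small enough then
only terms with $n\ge m$ occur, and so $\|G(y)\|_s\le4\|T_s^{-1}\|\theta^m$.

In the same way we obtain $G':Y^u\to E^u$. The map
$(x,y,y')\mapsto x+G(y)+G'(y')$ is a conjugacy from $X^0\times Y^s\times Y^u$
onto $X$.

A conjugacy fixing the origin preserves $\ker(I-T)$, $X^s$ and $X^u$, so it
preserves $d(T)$. By (F3), $X\setminus X^u$ has the homotopy type of the unit
sphere of $X/X^u$. This sphere is empty if $n_s=0$, is $S^{2n_s-1}$ if
$0<n_s<\infty$, and is contractible if $n_s=\infty$. Hence $n_s$ is preserved,
and similarly $n_u$.
\end{proof}


\section{Shadowing and the full shift}

The {\em full shift} over a metrizable space $A$ is the space $A^\Z$, with the
product topology and the map $(\sigma a)_n=a_{n+1}$. We write $\Sigma$ for the
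full shift over $\ell_2$, and we denote a system by its space when the map is
understood. Applying (F1) and (F2) to the alphabet gives
\begin{equation}\label{alph}
\Sigma\cong\Sigma\times\Sigma\cong\Sigma^{\N}\cong(\R^\N)^\Z\cong C^\Z\times\Sigma
\end{equation}
for every $C$ as in (F2).

We start with weighted shifts. The difficulty is that the norm topology is not a
product topology. We overcome it by attaching to a vector one majorant for each
point of its orbit. Given the vector, the majorants vary independently of one
another. Given the majorants, so do the coordinates of the vector.

\begin{proposition}\label{Shift}
Let $1\le p<\infty$, let $Y_l$ $(l\in\N)$ be separable Banach spaces, and let
$v:\N\times\Z\to(0,\infty)$. Suppose that the ratios $v(l,n+1)/v(l,n)$ and their
inverses are uniformly bounded, and that $\sum_nv(l,n)<\infty$ for each $l$. Let
$W$ be the Banach space of all families $w_{l,n}\in Y_l$ with
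$$
\|w\|^p=\sum_{l,n}v(l,n)\|w_{l,n}\|^p<\infty,
$$
equipped with the shift $(Sw)_{l,n}=w_{l,n+1}$. Then $W\times\Sigma\cong\Sigma$.
\end{proposition}

\begin{proof}
Let $C$ be the positive cone of the real weighted space $\ell_1(\N\times\Z,v)$.
The formula $|w|_{l,n}=\|w_{l,n}\|^p$ defines a continuous map $W\to C$. Since
each row of $v$ is summable, there is a strictly positive $\gamma\in C$ such
that, for each $l$, $\gamma_{l,n}\to\infty$ as $|n|\to\infty$. Consider the set
$$
P=\big\{(w,a)\in W\times(\gamma+C)^\Z:\ a^m\ge|S^mw|\ \text{ for all }m\in\Z\big\},
$$
where $a=(a^m)_{m\in\Z}$. It is invariant under $S\times\sigma$ and its inverse.

On the one hand,
$$
(w,a)\mapsto\Big(w,\big(a^m-\max\{\gamma,|S^mw|\}\big)_{m\in\Z}\Big)
$$
is a conjugacy from $P$ onto $W\times C^\Z$.

On the other hand, for $a\in(\gamma+C)^\Z$ put
$$
b_{l,n}(a)=\inf_{m\in\Z}a^m_{l,n-m}.
$$
On the open set where $a^0_{l,n}<c$, only the finitely many $m$ with
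$\gamma_{l,n-m}<c$ matter. Hence $b_{l,n}$ is continuous and strictly positive.
Moreover, $b_{l,n}(\sigma a)=b_{l,n+1}(a)$. The conditions defining $P$ say
precisely that $\|w_{l,n}\|^p\le b_{l,n}(a)$ for all $l,n$, and any family
satisfying these inequalities belongs to $W$, because $|w|\le a^0$.

Let $Q$ be the product of the closed unit balls of the spaces $Y_l$. By the
above,
$$
(w,a)\mapsto\Big(\big(b_{l,n}(a)^{-1/p}\,w_{l,n}\big)_{l,n},\,a\Big)
$$
is a continuous equivariant bijection from $P$ onto $Q^\Z\times(\gamma+C)^\Z$.
Its inverse is continuous too. Indeed, along a convergent sequence in the target,
each coordinate $w_{l,n}$ converges, and the tails of $w$ are uniformly small
since $|w|\le a^0$ and $a^0$ converges in $C$.

Thus $W\times C^\Z\cong(Q\times C)^\Z$. Multiply by $\Sigma$ and use
(\ref{alph}).
\end{proof}

We next write every vector as a sum of homoclinic vectors, continuously and
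equivariantly. The construction adapts the telescoping argument of the
fundamental lemma of real interpolation \cite[Section~3.3]{BerLof} to a
two-parameter family of $K$-functionals.

\begin{proposition}\label{Section}
Let $T$ be transitive with the shadowing property. There exist a shift $(W,S)$ as
in Proposition~\ref{Shift}, a bounded linear map $q:W\to X$ and a continuous map
$G:X\to W$ such that
$$
qS=Tq,\qquad GT=SG,\qquad qG=I.
$$
\end{proposition}

\begin{proof}
We divide the proof into four steps.

\medskip\noindent{\bf Step 1.} {\em The shift.}
Let $R=\max\{\|T\|,\|T^{-1}\|\}$. For integers $i<j$ and $y\in E$, put
$$
\|y\|_{ij}=\|T^iy\|_u+\|T^jy\|_s,\qquad
v_{ij}=\begin{cases}\theta^{i}&\text{if }i\ge0,\\
\theta^{-j}&\text{if }j\le0,\\
R^{\min\{-i,j\}}&\text{if }i<0<j.\end{cases}
$$
Then $\|y\|\le v_{ij}\|y\|_{ij}$. Let $W$ be the space of families
$(w_{ij})_{i<j}$ in $E$ with $\|w\|=\sum v_{ij}\|w_{ij}\|_{ij}<\infty$, and define
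$$
(Sw)_{ij}=Tw_{i+1,j+1},\qquad q(w)=\sum_{i<j}w_{ij}.
$$
Then $\|q\|\le1$ and $qS=Tq$. In the coordinates $T^nw_{n,n+l}$, this is the
shift of Proposition~\ref{Shift} with $p=1$, $Y_l=(E,\|\cdot\|_{0l})$ and
$v(l,n)=v_{n,n+l}$.

\medskip\noindent{\bf Step 2.} {\em Cutting an orbit.}
For an integer interval $J=[i,j]$, $i\le j$, consider the equivalent norm on $X$
given by
$$
\kappa_J(x)=\inf\big\{\|T^ja\|_s+\|T^ib\|_u:\ x=a+b,\ a\in E^s,\ b\in E^u\big\}.
$$
We have $\kappa_J(Tx)=\kappa_{J+1}(x)$, and (\ref{contr}) shows that $\kappa_J$
does not increase when $J$ is enlarged. For $y\in E$,
$$
\kappa_{[i,j]}(x)\le\kappa_{[i,i]}(x-y)+\|T^jy\|_s .
$$
Since $E$ is dense, this estimate and its symmetric counterpart give
\begin{equation}\label{decay}
\lim_{j\to\infty}\kappa_{[i,j]}(x)=0\ \text{ for each }i,\qquad
\lim_{i\to-\infty}\kappa_{[i,j]}(x)=0\ \text{ for each }j.
\end{equation}
By (F3), there are continuous maps $a_J:X\to E^s$ and $b_J:X\to E^u$ with
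\begin{equation}\label{near}
x=a_J(x)+b_J(x),\qquad \|T^ja_J(x)\|_s+\|T^ib_J(x)\|_u\le2\kappa_J(x).
\end{equation}
We choose them for $i=0$ and extend the choice by the rules $a_JT=Ta_{J+1}$ and
$b_JT=Tb_{J+1}$.

\medskip\noindent{\bf Step 3.} {\em The decomposition at a fixed threshold.}
Fix $x\in X$ and $t\in[1,2]$. Call $J$ a {\em cut} if it is minimal, for
inclusion, among the intervals with $\kappa_J(x)\le t$. By (\ref{decay}), every
half-line contains a cut. No cut contains another. Hence the cuts form a sequence
$J_k=[i_k,j_k]$, $k\in\Z$, with both $(i_k)$ and $(j_k)$ strictly increasing. Put
$$
y_k=a_{J_{k+1}}(x)-a_{J_k}(x)=b_{J_k}(x)-b_{J_{k+1}}(x)\in E.
$$
By (\ref{contr}) and (\ref{near}), $\|y_k\|_{i_k,j_{k+1}}\le8$. Let $w(x,t)$ be
the family with entry $y_k$ at $(i_k,j_{k+1})$, for $k\in\Z$, and $0$ elsewhere.
Since the endpoints are strictly increasing, $\sum_kv_{i_k,j_{k+1}}<\infty$, and
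so $w(x,t)\in W$.

By (\ref{near}), $\|a_{J_k}(x)\|\le4\theta^{-j_k}$ when $j_k\le0$, and
$\|b_{J_k}(x)\|\le4\theta^{i_k}$ when $i_k\ge0$. Thus $\sum_ky_k=x$. Also, the
cuts of $Tx$ are the intervals $J_k-1$, and its pieces are the vectors $Ty_k$.
Therefore
\begin{equation}\label{wxt}
q\,w(x,t)=x,\qquad w(Tx,t)=Sw(x,t).
\end{equation}

\medskip\noindent{\bf Step 4.} {\em Averaging over the threshold.}
Fix $x_0\in X$ and $m\in\N$. By (\ref{decay}), there are $m'>m$ and a
neighborhood $O$ of $x_0$ on which $\kappa_{[m,m']}<1$ and $\kappa_{[-m',-m]}<1$.
For $(x,t)\in O\times[1,2]$, each of these two intervals contains a cut.
Consequently, $j_{k+1}>m'$ implies $i_k\ge m$, and $i_k<-m'$ implies
$j_{k+1}\le-m$. The entries of $w(x,t)$ outside the square $[-m',m']^2$ thus
contribute at most $16\theta^m/(1-\theta)$ to its norm. In particular, $w$ is
bounded on $O\times[1,2]$.

Suppose that $t_0$ is none of the countably many numbers $\kappa_J(x_0)$. Then
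the cuts contained in $[-m',m']$ are the same for all $(x,t)$ near $(x_0,t_0)$,
so the entries inside the square are continuous at $(x_0,t_0)$. As $m$ is
arbitrary, $w$ is continuous at $(x_0,t_0)$. It follows that the Bochner integral
$$
G(x)=\int_1^2w(x,t)\,dt
$$
exists and, by dominated convergence, is continuous in $x$. The required
identities follow from (\ref{wxt}).
\end{proof}

\begin{main}\label{ThmA}
An invertible operator $T$ with the shadowing property on a separable Banach
space $X$ is transitive if and only if $(X,T)\times\Sigma\cong\Sigma$.
\end{main}

\begin{proof}
The condition is sufficient because $\Sigma$ is transitive. Conversely, let $T$
be transitive and take $W$, $q$, $G$ as above. The map $(x,w)\mapsto G(x)+w$ is a
conjugacy from $X\times\ker q$ onto $W$. By Proposition~\ref{Shift},
$\Sigma\cong X\times Z$, where $Z=\ker q\times\Sigma$. Pe\l czy\'nski's
decomposition method (see \cite{BesPel}) now gives
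$$
\Sigma\cong\Sigma^\N\cong X^\N\times Z^\N\cong X\times X^\N\times Z^\N
\cong X\times\Sigma,
$$
as required.
\end{proof}


\section{Operators of infinite index}

We now remove the extra factor $\Sigma$ from Theorem~\ref{ThmA}. The tool is the
following structure.

\begin{definition}
A {\em biorthogonal family of orbits} for $T$ consists of vectors $u_k\in X$ and
functionals $\phi_k\in X^*$ ($k\in\N$) such that $\phi_k\to0$ in the weak$^*$
topology,
$$
\sum_{n\in\Z}\sup_k\|T^nu_k\|<\infty\qquad\text{and}\qquad
\phi_k(T^nu_l)=\delta_{kl}\,\delta_{n0}\quad(k,l\in\N,\ n\in\Z).
$$
\end{definition}

\begin{lemma}\label{Biorth}
If $T$ has the shadowing property and $d(T)=\infty$, then $T$ has a biorthogonal
family of orbits.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach algebra of functions
$f(\lambda)=\sum c_n\lambda^n$ on $\T$ with $\|f\|=\sum(1+|n|)^2|c_n|<\infty$. By
the Wiener--Gelfand theorem, its elements without zeros are invertible. The
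Banach space
$$
\mathcal H=\Big\{u\in X:\sum_{n\in\Z}(1+|n|)^2\|T^nu\|<\infty\Big\}
$$
contains $E$ continuously, and it is a Banach $\mathcal A$-module under
$f\cdot u=\sum c_nT^nu$. For $\phi\in X^*$ and $u\in\mathcal H$, define
$[\phi,u]\in\mathcal A$ by
$$
[\phi,u](\lambda)=\phi(\hat u(\lambda))=\sum_n\lambda^{-n}\phi(T^nu).
$$
Then $[\phi,f\cdot u]=f\,[\phi,u]$. We shall use two facts.
\begin{enumerate}
\item[(i)] If $(\phi_k)$ is weak$^*$ null, then $[\phi_k,u]\to0$ for each $u$, by
dominated convergence.
\item[(ii)] If $\phi$ and $u$ range over bounded subsets of $X^*$ and $E$, then
$[\phi,u]$ ranges over a relatively compact subset of $\mathcal A$, since its
coefficients are uniformly $O(\theta^{|n|})$.
\end{enumerate}

Let $\mathcal I$ be the set of limits $f=\lim_k[\phi_k,u_k]$ in $\mathcal A$,
where $(\phi_k)$ is weak$^*$ null and $(u_k)$ is bounded in $E$. Given a
countable set $\Psi\subset X^*$, we can modify such a representation of $f$ so
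that
\begin{equation}\label{null}
[\psi,u_k]\to0\quad\text{for all }\psi\in\Psi,
\end{equation}
the functionals being only replaced by a subsequence. Indeed, by (i) and (ii),
pass to a subsequence for which $[\phi_{k+1},u_k]\to0$ and each sequence
$([\psi,u_k])_k$ converges. Then replace $(\phi_k,u_k)$ by
$(\phi_{k+1},u_{k+1}-u_k)$.

The set $\mathcal I$ is stable under multiplication by trigonometric polynomials.
It is also stable under addition. To see this, let $(\phi_k,u_k)$ represent $f$,
and let $(\phi'_k,u'_k)$ represent $f'$ and satisfy (\ref{null}) with
$\Psi=\{\phi_k:k\in\N\}$. Choose $l(k)\ge k$ so that $[\phi_k,u'_{l(k)}]$ and
$[\phi'_{l(k)},u_k]$ have norm less than $1/k$. Then
$(\phi_k+\phi'_{l(k)},u_k+u'_{l(k)})$ represents $f+f'$.

The elements of $\mathcal I$ have no common zero. Indeed, fix $\lambda\in\T$ and
a dense sequence $(x_j)$ in $X$. Since $\ker(T-\lambda I)$ is
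infinite-dimensional, Riesz's lemma shows that it contains a unit vector $z_k$ at
distance at least $1/3$ from the span of $x_1,\dots,x_k$. Choose $\phi_k$
vanishing on this span, with $\phi_k(z_k)=1$ and $\|\phi_k\|\le3$. Then
$(\phi_k)$ is weak$^*$ null. By Lemma~\ref{Linear}(a) and the open mapping
theorem, $z_k=\hat u_k(\lambda)$ with $(u_k)$ bounded in $E$. By (ii), a
subsequence of $[\phi_k,u_k]$ converges to some $f\in\mathcal I$, and
$f(\lambda)=1$.

By compactness, finitely many $f_j\in\mathcal I$ have no common zero. If the
trigonometric polynomials $p_j$ are uniformly close enough to $\ov{f_j}$, then
$f=\sum p_jf_j\in\mathcal I$ has no zero. Take a representation of $f$, arrange
(\ref{null}) with $\Psi$ equal to the set of its functionals, and replace $u_k$
by $f^{-1}\cdot u_k$. Now $(u_k)$ is bounded in $\mathcal H$,
$[\phi_k,u_k]\to1$, and $[\phi_k,u_l]\to0$ when either index tends to infinity
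and the other is fixed. After passing to a subsequence,
$$
\sum_{k,l}\big\|[\phi_k,u_l]-\delta_{kl}\big\|\le\tfrac12 .
$$
By the Neumann series, the matrix $([\phi_k,u_l])$ has an inverse $(g_{ml})$ over
$\mathcal A$ with $\sum_m\|g_{ml}\|\le2$ for all $l$. The vectors
$u'_l=\sum_mg_{ml}\cdot u_m$ are bounded in $\mathcal H$ and satisfy
$[\phi_k,u'_l]=\delta_{kl}$. Since $\sup_l\|T^nu'_l\|=O((1+|n|)^{-2})$, the
family $(u'_k,\phi_k)$ is as required.
\end{proof}

In the next lemma and the next proof, $c_0$ and $\ell_1$ are real spaces.

\begin{lemma}\label{Flow}
There exist continuous maps $\zeta:c_0\to\R^\N$ and
$\Delta:c_0\times\R^\N\to\ell_1$, with $\Delta$ bounded, such that the maps
$g_t(e)=e+\Delta(e,t)$ satisfy
$$
g_{-t}\circ g_t=I\qquad\text{and}\qquad\zeta(g_t(e))=\zeta(e)+t .
$$
\end{lemma}

\begin{proof}
We first do this with $\R$ in place of $\R^\N$. For $k\in\N$, put
$$
\eta_k(t)=t\cdot\max\big\{0,\ 1-\big||t|+1-k\big|\big\}.
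$$
These are odd functions with $|\eta_k|\le k$ and $\sum_k\eta_k(t)=t$. The family
is locally finite, and at most two of its members are nonzero at any point. Using
real roots of odd order, define
$$
\zeta(e)=\sum_{k\ge1}e_k^{2k-1},\qquad
g_t(e)_k=\big(e_k^{2k-1}+\eta_k(t)\big)^{1/(2k-1)}.
$$
The series converges locally uniformly on $c_0$, and the two identities are
clear. For odd $m$ we have $|a^{1/m}-b^{1/m}|\le2|a-b|^{1/m}$. Hence $g_t(e)-e$
has at most two nonzero coordinates, each of modulus at most $4$. By local
finiteness, it is continuous as a map into $\ell_1$.

For $\R^\N$, identify $c_0$ with $c_0(\N\times\N)$ and write $e=(e^j)_{j\in\N}$
with $e^j\in c_0$. Use the maps
$$
e\mapsto\big(\zeta(2^je^j)\big)_j\qquad\text{and}\qquad
e\mapsto\big(2^{-j}g_{t_j}(2^je^j)\big)_j .
$$
The displacement in the $j$-th block has $\ell_1$-norm at most $8\cdot2^{-j}$, so
the total displacement is bounded and continuous.
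\end{proof}

\begin{proposition}\label{Absorb}
If $T$ has a biorthogonal family of orbits, then $(X,T)\cong(X,T)\times\Sigma$.
\end{proposition}

\begin{proof}
Define bounded real-linear maps $\pi:X\to c_0$ and $J:\ell_1\to X$ by
$\pi x=(\operatorname{Re}\phi_k(x))_k$ and $Jc=\sum c_ku_k$. Then
$\pi T^nJc=\delta_{n0}\,c$ and $\sum_n\|T^nJ\|<\infty$. For
$t=(t_n)\in(\R^\N)^\Z$, put
$$
\Gamma_t(x)=x+\sum_{n\in\Z}T^{-n}J\Delta(\pi T^nx,t_n),\qquad
\Xi(x)=\big(\zeta(\pi T^nx)\big)_{n\in\Z}.
$$
The series converges uniformly, so $\Gamma_t(x)$ is jointly continuous. We have
$\pi T^n\Gamma_t(x)=g_{t_n}(\pi T^nx)$ for all $n$. By Lemma~\ref{Flow}, it
follows that
$$
\Gamma_{-t}\circ\Gamma_t=I,\qquad \Xi(\Gamma_t(x))=\Xi(x)+t .
$$
Moreover, $\Xi T=\sigma\Xi$ and $T\Gamma_t=\Gamma_{\sigma t}T$. Thus
$Z=\Xi^{-1}(0)$ is invariant, and $(z,t)\mapsto\Gamma_t(z)$ is a conjugacy from
$Z\times(\R^\N)^\Z$ onto $X$, with inverse
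$x\mapsto(\Gamma_{-\Xi(x)}(x),\Xi(x))$. By (\ref{alph}),
$X\cong Z\times\Sigma\cong Z\times\Sigma\times\Sigma\cong X\times\Sigma$.
\end{proof}

\begin{main}\label{ThmB}
Let $T$ be an invertible operator with the shadowing property on a separable
Banach space $X\ne\{0\}$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $T$ is transitive and $\ker(I-T)$ is infinite-dimensional;
\item[\rm(ii)] $T$ is topologically conjugate to the full shift over $\ell_2$;
\item[\rm(iii)] $T$ is topologically conjugate to the full shift over some
metrizable space.
\end{enumerate}
\end{main}

\begin{proof}
If (i) holds, then $X\cong X\times\Sigma\cong\Sigma$ by Lemma~\ref{Biorth},
Proposition~\ref{Absorb} and Theorem~\ref{ThmA}. Clearly (ii) implies (iii).

Assume (iii). Then $T$ is transitive, and the alphabet is homeomorphic to
$\ker(I-T)$. Hence $d=d(T)>0$. Suppose that $d<\infty$. By
Lemma~\ref{Linear}(a), each space $\ker(I-T^L)$, $L\in\N$, is finite-dimensional,
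so it meets the open unit ball in a relatively compact set. However, every
nonempty open subset of $(\C^d)^\Z$ contains a closed noncompact set of
$L$-periodic points when $L$ is large. This contradiction proves (i).
\end{proof}

\begin{corollary}
An operator $T$ as in Theorem~\ref{ThmB}(i) is conjugate to $T^n$ for every
integer $n\ne0$, and it is the time-one map of a continuous flow on $X$.
\end{corollary}

\begin{proof}
These are properties of $\Sigma$. The first follows from (F1) and the reflection
of $\Z$. For the second, use the translation flow on
$L^2_{\rm loc}(\R)=(L^2[0,1])^\Z$.
\end{proof}

\begin{example}
Let $\varphi$ be a hyperbolic automorphism of the unit disc, and let
$C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$. For $\lambda\in\T$, the
operator $C_\varphi-\lambda I$ is onto and has an infinite-dimensional kernel
\cite{NRW}. Hence $C_\varphi$ has the shadowing property \cite{Pit1}. It is also
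transitive \cite{BouSha}. So all these operators are conjugate to $\Sigma$.
\end{example}

\begin{example}\label{NoShadow}
Let $S$ be the shift on the Hilbert space $W$ of sequences $(w_n)_{n\in\Z}$ in
$\ell_2$ with $\sum(1+|n|)^{-4}\|w_n\|^2<\infty$. The unit vectors of $\ell_2$
placed at $n=0$, with their coordinate functionals, form a biorthogonal family of
orbits. By Propositions~\ref{Absorb} and~\ref{Shift}, $W\cong\Sigma$. Since
$\|w\|\le(1+|n|)^2\|S^nw\|$, the spaces $E^s$ and $E^u$ are trivial for every
$\theta$. Thus $S$ does not have the shadowing property, although it is conjugate
to a Hilbert space operator that has it.
\end{example}


\section{Global and local classification}

Recall that $T$ is {\em generalized hyperbolic} \cite{BCDMP,CGP} if
$X=M\oplus N$, where $M$ and $N$ are closed subspaces, $T(M)\subset M$,
$T^{-1}(N)\subset N$, and both $T|_M$ and $T^{-1}|_N$ have spectral radius less
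than $1$.

For a Banach space $F$, let $B_F$ be the forward shift on $\ell_2(\Z,F)$ given by
$$
(B_Fx)_{n+1}=w_nx_n,\qquad w_n=2\ \text{ for }n<0,\qquad
w_n=\tfrac12\ \text{ for }n\ge0.
$$
It is transitive and generalized hyperbolic, and its fixed vectors form a copy of
$F$. The operator $B_\C$ is the example from \cite{BCDMP}. Let $H_d$ be the
separable Hilbert space of dimension $d$. Our models are
$$
B_d=B_{H_d}\qquad\text{and}\qquad
L_{m,n}=\tfrac12I\oplus2I\ \text{ on }H_m\oplus H_n .
$$

An {\em isotopy} is a family of homeomorphisms $g_t$, $0\le t\le1$, such that
$g_t(x)$ and $g_t^{-1}(x)$ are jointly continuous. The following is a theorem of
Wong \cite{Won}. We recall the argument to show that it controls the inverses.

\begin{lemma}\label{Wong}
Every homeomorphism $g$ of $\C^\N$ is isotopic to the identity.
\end{lemma}

\begin{proof}
Let $g_k$ fix the $k$-th coordinate and apply $g$ to the sequence of the
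remaining ones. Then $g_{k+1}$ is the conjugate of $g_k$ by the exchange of the
coordinates $k$ and $k+1$. A path in $U(2)$ from the identity to this exchange
gives an isotopy from $g_k$ to $g_{k+1}$. Throughout it, the first $k-1$
coordinates of the image of $x$ are those of $g(x')$, for some $x'$ agreeing with
$x$ in the first $k-1$ coordinates. The same holds for the inverses. So these
isotopies concatenate to one from $g_1=I_\C\times g$ to $g$. Consequently,
$I_{\C^k}\times g$ is joined to $I_{\C^{k+1}}\times g$ by an isotopy fixing the
first $k$ coordinates. A second concatenation joins $g$ to the identity.
\end{proof}

\begin{lemma}\label{OneSided}
Let $F$ be a Banach space, possibly zero, and let $M,M'$ be separable
infinite-dimensional Banach spaces. Let $\alpha:F\times M\to M$ and
$\alpha':F\times M'\to M'$ be linear isomorphisms such that $A=\alpha(0,\cdot)$
and $A'=\alpha'(0,\cdot)$ have spectral radius less than $1$. Then there is a
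homeomorphism $\varphi:U\to U'$ between open neighborhoods of the origins such
that $\varphi(0)=0$ and, whenever $\|e\|\le1$ and $m\in U$,
$$
\alpha(e,m)\in U\qquad\text{and}\qquad
\varphi(\alpha(e,m))=\alpha'(e,\varphi(m)).
$$
\end{lemma}

\begin{proof}
After renorming $M$ and $M'$, we may assume that
$\|\alpha(e,m)\|\le c\|e\|+\rho\|m\|$, and likewise for $\alpha'$, where
$2c+\rho<1$. Define equivalent norms $\nu_t$ on $M$, for $t\ge0$, by
$\nu_0=\|\cdot\|$,
$$
\nu_{t+1}(\alpha(e,m))=\max\Big\{\frac{\|e\|}{1+2^{-t}},\ \nu_t(m)\Big\},
$$
and $\nu_t=(1-t)\nu_0+t\nu_1$ for $0<t<1$. We have $\nu_0\le(2c+\rho)\nu_1$. By
induction, $\nu_t(m)$ is jointly continuous, and strictly increasing in $t$ when
$m\ne0$.

Let $U=\{\nu_0<1\}$. For $m\in U$, let $\tau(m)$ be the unique $t$ with
$\nu_t(m)=1$, or $\infty$ if there is none. Within $U$ we have
$\{\tau>t\}=\{\nu_t<1\}$ and $\{\tau<t\}=\{\nu_t>1\}$, so
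$\tau:U\to(0,\infty]$ is continuous. Moreover,
\begin{equation}\label{tau}
\alpha(e,m)\in U\quad\text{and}\quad\tau(\alpha(e,m))=\tau(m)+1
\qquad(\|e\|\le1,\ m\in U).
\end{equation}
Define $\nu'_t$, $U'$ and $\tau'$ in the same way.

We construct positively homogeneous homeomorphisms $\Phi_t:M\to M'$, jointly
continuous together with their inverses, such that
\begin{equation}\label{Phi}
\nu'_t\circ\Phi_t=\nu_t,\qquad \Phi_{t+1}(\alpha(e,m))=\alpha'(e,\Phi_t(m)).
\end{equation}
Let $\Phi_0$ be the radial extension of a homeomorphism between the unit spheres,
which exists by (F1). The second formula in (\ref{Phi}) defines $\Phi_1$, and
$\Phi_1$ satisfies the first formula. Both maps induce homeomorphisms between the
spaces of rays, and these are isotopic by (F1) and Lemma~\ref{Wong}. Lift the
isotopy to maps $\Phi_t$, $0\le t\le1$, by imposing the first formula. Then
extend to $t>1$ by the second.

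Every $m\in M$ has {\em digits} $e_k\in F$ and {\em remainders} $m_k\in M$,
defined by $m_0=m$ and $m_{k-1}=\alpha(e_k,m_k)$. The formula
$P_km=\sum_{i=1}^k(A')^{i-1}\alpha'(e_i,0)$ defines a bounded linear map
$M\to M'$. For $t\ge k$, (\ref{Phi}) gives
$\Phi_t(m)=P_km+(A')^k\Phi_{t-k}(m_k)$. Since
$\|\Phi_{t-k}(m_k)\|\le\nu_{t-k}(m_k)\le\nu_t(m)$, we obtain
\begin{equation}\label{Pk}
\|\Phi_t(m)-P_km\|\le\rho^k\qquad\text{whenever }t\ge k\text{ and }\nu_t(m)\le1.
\end{equation}
Hence, if $\tau(m)=\infty$, the limit $\Phi_\infty(m)=\lim_t\Phi_t(m)$ exists.
Define
$$
\varphi(m)=\Phi_{\tau(m)}(m)\qquad(m\in U).
$$
This map is continuous where $\tau$ is finite. By (\ref{Pk}), it is within
$\rho^k$ of $P_k$ on the open set $\{\tau>k\}$, so it is also continuous where
$\tau=\infty$.

We have $\varphi(U)\subset U'$ and $\tau'\circ\varphi=\tau$. This is clear where
$\tau$ is finite. If $\tau(m)=\infty$, it follows from
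$\nu'_r(\Phi_t(m))\le\nu_t(m)\le1$ for $r\le t$.

The same construction with the maps $\Phi_t^{-1}$ gives a continuous map
$U'\to U$, which is inverse to $\varphi$ where $\tau$ and $\tau'$ are finite.
Where they are infinite, both maps preserve the digits. A point with
$\tau=\infty$ is determined by its digits, because its remainders are bounded,
and the same holds for $\tau'$. So $\varphi$ is a homeomorphism. The desired
relation follows from (\ref{tau}) and (\ref{Phi}).
\end{proof}

\begin{main}\label{ThmC}
Let $T$ be an invertible operator with the shadowing property on a separable
Banach space, and let $L=L_{n_s(T),n_u(T)}$.
\begin{enumerate}
\item[\rm(a)] If $d(T)\in\{0,\infty\}$, then $T\cong B_{d(T)}\oplus L$. For these
operators, the triple $(d,n_s,n_u)$ is a complete invariant of topological
conjugacy.
\item[\rm(b)] For any value of $d(T)$, we have $T\times\Sigma\cong L\times\Sigma$.
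\end{enumerate}
\end{main}

\begin{proof}
Two invertible operators $A,A'$ of spectral radius less than $1$, on spaces of
the same dimension, are conjugate. In finite dimension this is classical
\cite{Rob}, since complex linear maps preserve orientation. In infinite
dimension, apply Lemma~\ref{OneSided} with $F=\{0\}$, and extend $\varphi$ to the
whole space by $\varphi(m)=(A')^{-n}\varphi(A^nm)$ for $n$ large.

Thus $T\cong T_0\oplus L$ by Proposition~\ref{Split}, and Theorem~\ref{ThmA}
gives (b). If $d(T)=0$, then $X^0=\{0\}$. If $d(T)=\infty$, then
$T_0\cong\Sigma\cong B_\infty$ by Theorem~\ref{ThmB}. The invariance of the
triple was proved in Proposition~\ref{Split}.
\end{proof}

\begin{proposition}\label{GHlocal}
If $T$ is generalized hyperbolic and $\ker(I-T)\neq\{0\}$, then $T$ is locally
conjugate to $B_{\ker(I-T)}$.
\end{proposition}

\begin{proof}
Let $F=M\cap T(N)$, as in \cite{CGP}. From $X=M\oplus N=T(M)\oplus T(N)$ we get
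$$
M=F\oplus T(M)\qquad\text{and}\qquad T(N)=F\oplus N.
$$
The map $e\mapsto\sum_{k\in\Z}T^ke$ is an isomorphism from $F$ onto $\ker(I-T)$.
Indeed, $e$ is the $F$-component of this sum in $X=T(M)\oplus F\oplus N$, and a
fixed vector $m+n$ is the image of $m-Tm=Tn-n\in F$. In particular, $F\ne\{0\}$,
and so $M$ and $N$ are infinite-dimensional.

The maps $\alpha(e,m)=e+Tm$ and $\beta(e,n)=T^{-1}(e+n)$ are isomorphisms
$F\times M\to M$ and $F\times N\to N$ as in Lemma~\ref{OneSided}, and
$$
T\big(m+\beta(e,n)\big)=\alpha(e,m)+n .
$$
The operator $B_F$ has the same description, with the same $F$, where $M'$ and
$N'$ consist of the sequences supported on the nonnegative and on the negative
integers. Let $\varphi$ and $\psi$ be given by Lemma~\ref{OneSided} for the pairs
$(\alpha,\alpha')$ and $(\beta,\beta')$, and put $h(m+n)=\varphi(m)+\psi(n)$.
Every small $x$ has the form $m+\beta(e,n)$ with $m,e,n$ small, and then
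$$
h(Tx)=\alpha'(e,\varphi(m))+\psi(n)
=B_F\big(\varphi(m)+\beta'(e,\psi(n))\big)=B_Fh(x).
$$
Thus $h$ is a local conjugacy.
\end{proof}

The next lemma should be compared with \cite{MTST,Pit2}.

\begin{lemma}\label{FiniteGH}
If $T$ has the shadowing property and $d=d(T)<\infty$, then $T$ is generalized
hyperbolic.
\end{lemma}

\begin{proof}
By Lemma~\ref{Linear}(a), the spaces $\ker(T-\lambda I)$ form a complex vector
bundle of rank $d$ over $\T$. Such a bundle is trivial, so it has a continuous
frame $\C^d\to X$. Continuous left inverses of the frame exist locally, and hence
globally by a partition of unity. Approximating uniformly, we obtain a
trigonometric polynomial $\sum\lambda^n\pi_n$, with $\pi_n:X\to\C^d$ bounded and
linear, that is injective on $\ker(T-\lambda I)$ for every $\lambda\in\T$. So the
single map $\pi=\sum\pi_nT^n$ is injective on all these kernels.

It follows that $\lambda I-T:\ker\pi\to X$ is invertible for $\lambda$ in a
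neighborhood of $\T$. Expand its inverse as
$\sum_{n\in\Z}R_n\lambda^{-n-1}$. The norms $\|R_n\|$ decay exponentially as
$|n|\to\infty$, and
\begin{equation}\label{Rn}
\pi R_n=0,\qquad R_n-TR_{n-1}=\delta_{n0}I .
\end{equation}
Put
\begin{align*}
M&=\Big\{x:\ \sum_{n\ge0}\|T^nx\|<\infty,\ \ \pi T^nx=0\text{ for all }n\ge0\Big\},\\
N&=\Big\{x:\ \sum_{n<0}\|T^nx\|<\infty,\ \ \pi T^nx=0\text{ for all }n<0\Big\}.
\end{align*}
Clearly $T(M)\subset M$ and $T^{-1}(N)\subset N$. By (\ref{Rn}), $T^nR_0=R_n$ for
$n\ge0$ and $T^n(I-R_0)=-R_n$ for $n<0$. Hence $R_0(X)\subset M$ and
$(I-R_0)(X)\subset N$. If $x\in M\cap N$, then
$\hat x(\lambda)\in\ker(T-\lambda I)\cap\ker\pi=\{0\}$ for all $\lambda\in\T$,
and so $x=0$. Therefore $R_0$ is the projection onto $M$ along $N$. These spaces
are thus closed, and the decay of $\|R_n\|$ gives the bounds on the spectral
radii.
\end{proof}

\begin{main}\label{ThmD}
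Let $T$ be an invertible operator with the shadowing property on a separable
Banach space. Then $T$ is locally conjugate to exactly one of the operators
$$
L_{m,n}\quad(0\le m,n\le\infty),\qquad\quad B_d\quad(1\le d\le\infty).
$$
The model is $L_{n_s(T),n_u(T)}$ if $T$ is hyperbolic, and $B_{d(T)}$ otherwise.
\end{main}

\begin{proof}
If $d(T)=0$, use Theorem~\ref{ThmC}. If $0<d(T)<\infty$, use
Lemma~\ref{FiniteGH} and Proposition~\ref{GHlocal}. If $d(T)=\infty$, then
Theorem~\ref{ThmC} conjugates $T$ to a generalized hyperbolic operator of
infinite index on a Hilbert space, and Proposition~\ref{GHlocal} applies to that
operator.

A local conjugacy preserves the germ of the set of fixed points, and hence the
index. For $L_{m,n}$, the points whose forward orbits stay in a given bounded
neighborhood of $0$ form a neighborhood of $0$ in $H_m$. So $m$ is preserved, and
similarly $n$.
\end{proof}

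\begin{remark}
(a) By rescaling, the conjugacy in Theorem~\ref{ThmD} can be made to hold on any
prescribed ball.

\smallskip\noindent
(b) The proofs of Lemma~\ref{OneSided} and Proposition~\ref{GHlocal} are also
valid for real scalars. By \cite[Theorem~3]{BerMes}, a $C^1$ diffeomorphism $f$
of a Banach space is locally conjugate to its derivative at any fixed point $p$
where $Df(p)$ is generalized hyperbolic. Hence, on a separable space, if
$F=\ker(I-Df(p))$ is nonzero, then $f$ near $p$ is conjugate to $B_F$ near $0$.
\end{remark}


\section{Weighted shifts of finite index}

Our results do not decide whether two transitive operators with the shadowing
property and the same finite index are globally conjugate. A positive answer
would extend Theorem~\ref{ThmC}(a) to all indices. We close by showing that such
conjugacies would in general have to be rather irregular.

For $a,b>1$, let $T_{a,b}$ be the forward shift on $\ell_2(\Z)$ with weights
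$w_n=a$ for $n<0$ and $w_n=1/b$ for $n\ge0$. These operators are transitive,
generalized hyperbolic and of index $1$. By Theorem~\ref{ThmD}, they are all
locally conjugate.

\begin{main}\label{ThmE}
Let $h$ be a conjugacy from $T_{a,b}$ to $T_{a',b'}$. If $h$ is odd, or if
$h^{-1}$ is uniformly continuous, then $\log a/\log b=\log a'/\log b'$.
\end{main}

\begin{proof}
Write $T,T'$ for the two shifts, and put $r=\log a/\log(ab)$ and
$r'=\log a'/\log(a'b')$. The map $g(x)=h(x)-h(-x)$ is odd and satisfies
$gT=T'g$. Either hypothesis gives $\delta=\inf_{\|x\|=1}\|g(x)\|>0$. Choose
$\eps>0$ such that $\|g(x)\|<\delta$ for $\|x\|\le\eps$.

Let $e_0$ be the unit vector at position $0$. For $L\in\N$, the vectors
$f_k=\sum_{j\in\Z}T^{k+jL}e_0$, $0\le k<L$, form an orthogonal basis of
$\ker(I-T^L)$, which $T$ permutes cyclically. Up to factors bounded independently
of $k$ and $L$, the norm of $f_k$ is $b^{-k}$ for $k\le rL$ and $a^{k-L}$ for
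$k\ge rL$. Define $f'_k$ likewise, and let
$$
V=\operatorname{span}\{f_k:rL\le k<L-m\},\qquad
V'=\operatorname{span}\{f'_k:0\le k\le r'L-m\}.
$$
We can fix $m\in\N$, independently of $L$, such that
$$
\|T^mx\|\ge\|x\|/\eps\ \text{ on }V\qquad\text{and}\qquad
\|(T')^my\|\le\|y\|\ \text{ on }V'.
$$
If $x\in V$ and $\|T^mx\|=1$, then $\|g(x)\|<\delta\le\|(T')^mg(x)\|$, and so
$g(x)\notin V'$. Thus $g$ induces an odd continuous map without zeros from a
sphere of $V$ into $\ker(I-(T')^L)/V'$. By the Borsuk--Ulam theorem,
$\dim V\le L-\dim V'$. Dividing by $L$ and letting $L\to\infty$ gives $r'\le r$.

The reflection of $\Z$ identifies $T_{a,b}^{-1}$ with $T_{b,a}$. The same
argument applied to the inverses therefore gives $1-r'\le1-r$. Hence $r=r'$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{And} R. D. Anderson, {\it Hilbert space is homeomorphic to the countable
infinite product of lines}, Bull. Amer. Math. Soc. {\bf 72} (1966), 515--519.

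\bibitem{BayMat} F. Bayart and \'E. Matheron, {\it Dynamics of Linear Operators},
Cambridge University Press, 2009.

\bibitem{BerLof} J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces. An
Introduction}, Springer, 1976.

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and
E. R. Pujals, {\it Expansivity and shadowing in linear dynamics}, J. Math. Anal.
Appl. {\bf 461} (2018), 796--816.

\bibitem{BerMes} N. C. Bernardes Jr. and A. Messaoudi, {\it A generalized
Grobman--Hartman theorem}, Proc. Amer. Math. Soc. {\bf 148} (2020), 4351--4360.

\bibitem{BesPel} C. Bessaga and A. Pe\l czy\'nski, {\it Selected Topics in
Infinite-Dimensional Topology}, PWN, Warsaw, 1975.

\bibitem{BouSha} P. S. Bourdon and J. H. Shapiro, {\it Cyclic phenomena for
composition operators}, Mem. Amer. Math. Soc. {\bf 125} (1997), no.~596.

\bibitem{CGP} P. Cirilo, B. Gollobit and E. Pujals, {\it Dynamics of generalized
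hyperbolic linear operators}, Adv. Math. {\bf 387} (2021), 107830.

\bibitem{DraPit} D. Dragi\v{c}evi\'c and M. Pituk, {\it Shadowing and topological
stability via generalized pseudo-hyperbolicity in autonomous and nonautonomous
linear dynamics}, arXiv:2610.08426.

\bibitem{GroPer} K.-G. Grosse-Erdmann and A. Peris Manguillot, {\it Linear
Chaos}, Springer, 2011.

\bibitem{HLC} B. Hou, G. Liao and Y. Cao, {\it Dynamics of shift operators},
Houston J. Math. {\bf 38} (2012), 1225--1239.

\bibitem{Kad} M. I. Kadec, {\it Proof of the topological equivalence of all
separable infinite-dimensional Banach spaces}, Funct. Anal. Appl. {\bf 1} (1967),
53--62.

\bibitem{KuiRob} N. H. Kuiper and J. W. Robbin, {\it Topological classification
of linear endomorphisms}, Invent. Math. {\bf 19} (1973), 83--106.

\bibitem{MTST} A. Messaoudi, J. Tofanin Neto, M. Saavedra and I. Tsokanos,
{\it On generalized hyperbolicity, stability, and shadowing for linear
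operators}, arXiv:2608.17021.

\bibitem{Mic} E. Michael, {\it Continuous selections. I}, Ann. of Math. {\bf 63}
(1956), 361--382.

\bibitem{NRW} E. Nordgren, P. Rosenthal and F. S. Wintrobe, {\it Invertible
composition operators on $H^p$}, J. Funct. Anal. {\bf 73} (1987), 324--344.

\bibitem{Pit1} M. Pituk, {\it Spectral characterization of shadowing for linear
operators on Hilbert spaces}, arXiv:2511.12272.

\bibitem{Pit2} M. Pituk, {\it Resolving the generalized hyperbolicity conjecture
for shadowing}, arXiv:2608.19499.

\bibitem{Rob} J. W. Robbin, {\it Topological conjugacy and structural stability
for discrete dynamical systems}, Bull. Amer. Math. Soc. {\bf 78} (1972),
923--952.

\bibitem{Tor} H. Toru\'nczyk, {\it Absolute retracts as factors of normed linear
spaces}, Fund. Math. {\bf 86} (1974), 53--67.

\bibitem{Won} R. Y. T. Wong, {\it On homeomorphisms of certain infinite
dimensional spaces}, Trans. Amer. Math. Soc. {\bf 128} (1967), 148--154.

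\end{thebibliography}

\end{document}
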